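\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\tr}{\operatorname{tr}}

\title{Dreaming neural networks:\\ exact free energy and retrieval beyond unit load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dreaming neural network interpolates, as its sleep extent $t$ grows, between the Hopfield model and the projection rule. Its free energy was computed by Agliari, Alemanno, Barra and Fachechi under two assumptions: replica symmetry, and Gaussian entries for all patterns but one. We remove both. Using the recent solution of the spherical perceptron, we obtain a variational formula for the free energy with Boolean patterns at every load $\alpha$, inverse temperature $\beta$ and sleep extent $t$.

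We then prove that, for every $\alpha<1$, the replica symmetric retrieval solution gives the exact free energy when $\beta_0(\alpha)\le\beta\le t$. By an independent argument, we show that after a long sleep all patterns are surrounded by extensive energy barriers for all $\alpha\le1+\varepsilon_0$, with $\varepsilon_0>0$. Retrieval with a small fraction of errors above unit load is therefore real, and not an artifact of replica symmetry. Finally, for $\alpha\le1$ and large $t$, the ergodic solution breaks down before the previously proposed critical line is reached.
\end{abstract}

\section{Introduction}

Spin-glass theory has guided the study of associative memories since the analysis of the Hopfield model \cite{Hop} by Amit, Gutfreund and Sompolinsky \cite{AGS}. Rigorous results long covered only parts of the phase diagram, such as energy barriers at small load \cite{New} and regions of replica symmetry \cite{Tal}. This changed in 2026: a formula for Gaussian patterns was announced in \cite{CCM}, the thermodynamic limit for Boolean patterns was established in \cite{BD}, and Ali, Boursier, Chen, Ho, Issa and Mourrat identified that limit \cite{Ali}.

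The dreaming network \cite{FAB}, which builds on \cite{DYD}, deforms the Hebbian couplings towards the projection rule \cite{PGD,KS}. Agliari, Alemanno, Barra and Fachechi \cite{AABF} derived its free energy by interpolation, assuming that the order parameters do not fluctuate and that the non-retrieved patterns are Gaussian. They reported that after a long sleep the retrieval states are global minima up to $\alpha\approx0.85$, and that the ergodic region extends down to zero temperature. Their equations give a critical load $\alpha_c\approx1.07$, whose excess over one they ascribed to the replica symmetric approximation. Stojnic \cite{Sto}, also replacing the non-retrieved patterns by Gaussian ones, recently obtained similar estimates and supporting simulations. He left open whether retrieval at $\alpha>1$ persists as $N\to\infty$.

The Hopfield results do not cover this network, since its couplings contain the inverse of a matrix built from all the patterns. If every pattern is Gaussian, the couplings are orthogonally invariant, and the pressure is known at high temperature \cite{FW,FMWW} and now at all temperatures \cite{OAIo}. Boolean patterns destroy this invariance, and they enter the inverse matrix rather than an external field.

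In this work, we first compute the pressure for all $(\alpha,\beta,t)$, both for Boolean patterns and for the ensemble of \cite{AABF} (Theorem~\ref{th:main}). We rewrite the network as a perceptron and use the spherical perceptron formula of the preprint \cite{OAIs} (see also \cite{CM}). Two ideas come from the Hopfield case: retaining finitely many Boolean patterns \cite{Ali,BD}, and reducing them to one by concavity in the squared field \cite{Ali}. Here the second step is carried out one neuron at a time, through the Ghirlanda--Guerra identities.

Next, we solve the variational problem in a low-temperature region that reaches every $\alpha<1$ (Theorem~\ref{th:RS}). There the self-consistency equations of \cite{AABF} hold with no assumption, and their retrieval solution gives the equilibrium pressure. Finally, we prove that the capacity is strictly larger than one (Theorem~\ref{th:cap}), and we show that the ergodicity line of \cite{AABF} is not the boundary of the ergodic region at large $t$ (Theorem~\ref{th:erg}). The arguments for these last two results do not use \cite{OAIs}.

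Section~2 introduces the model and derives its free energy. Section~3 treats replica symmetry, energy barriers and ergodicity, in this order. Section~4 contains the conclusions.

\section{Exact free energy analysis}

\subsection{Definition of the model}

Consider $N$ neurons $\sigma_i=\pm1$ and $P$ patterns, with $P/N\to\alpha\in(0,\infty)$. The $N\times P$ matrix $\Xi$ has the patterns $\xi^\mu$ as columns, and its rows are denoted by $\xi_i$. Set $C=\Xi^\top\Xi/N$.

\begin{Definition}
For $t\in(0,\infty)$, the Hamiltonian, partition function and quenched pressure are
\[
H(\sigma)=-\frac{1+t}{2N}\,\sigma^\top\Xi(I+tC)^{-1}\Xi^\top\sigma,\qquad Z=\sum_\sigma e^{-\beta H(\sigma)},\qquad A=\lim_{N\to\infty}\frac1N\E\ln Z .
\]
In the \emph{Boolean ensemble} the entries of $\Xi$ are independent uniform signs. In the \emph{mixed ensemble} of \cite{AABF}, those with $\mu\ge2$ are standard Gaussians instead.
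\end{Definition}

Throughout, $\eta$ is a standard Gaussian, and
\[
\lambda=1/t,\qquad b=\beta(1+\lambda),\qquad K=\lambda\big(\lambda+\Xi\Xi^\top/N\big)^{-1}.
\]
Then $0\preceq K\preceq I$ and
\begin{equation}\label{ridge}
H(\sigma)=\frac{1+\lambda}{2}\big(\sigma^\top K\sigma-N\big),\qquad \sigma^\top K\sigma=\min_{w\in\R^P}\big\{|\sigma-\Xi w|^2+\lambda N|w|^2\big\}.
\end{equation}
The function
\[
f(y)=\frac\alpha2\ln y-\frac12\ln(1+y)-\frac{\lambda y}2,\qquad y>0,
\]
has a unique critical point $y_*$, determined by $\lambda y_*+y_*/(1+y_*)=\alpha$, where it takes its maximum $f_*$. The Marchenko--Pastur law \cite{BS} gives, in $L^1$ and in both ensembles,
\begin{equation}\label{MP}
\frac1N\tr(\lambda+C)^{-1}\to y_*,\qquad \frac1{2N}\ln\det(I+tC)\to-f_*-\frac\alpha2\Big(1+\ln\frac\lambda\alpha\Big).
\end{equation}
In the second limit, the expression is identified by its $\lambda$-derivative $(y_*-\alpha/\lambda)/2$ and its vanishing at $\lambda=\infty$.

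\begin{Proposition}\label{pr:rep}
Let $\gamma$ be the centered Gaussian law on $\R^P$ with covariance $(b\lambda N)^{-1}I$. Then
\[
Z=\det(I+tC)^{1/2}\int\exp\Big(\sum_{i=1}^Nu(\xi_i\cdot w)\Big)\gamma(dw),\qquad u(x)=\ln2\cosh(bx)-\frac{bx^2}2 .
\]
\end{Proposition}
\begin{proof}
Gaussian integration gives $\int e^{b\sigma^\top\Xi w-b|\Xi w|^2/2}\gamma(dw)=\det(I+tC)^{-1/2}e^{-\beta H(\sigma)}$. Sum over $\sigma$.
\end{proof}

\begin{Remark}
This is the three-layer representation of \cite{AABF} with both outer layers summed out, and with the determinant retained. The remaining weight is positive, and it factorizes over the rows of $\Xi$.
\end{Remark}

\begin{Definition}
For $y>0$, let $\cZ_y$ be the set of distribution functions of finitely supported probability measures on $[0,y)$. For $\zeta\in\cZ_y$ set
\[
\chi(p)=\int_p^y\zeta,\qquad \Delta(p)=1+\chi(p),\qquad S(\zeta)=\frac12\int_0^y\Big(\frac1{\chi(p)}-\frac1{y-p}\Big)dp .
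\]
Given a potential $\varphi$, let $\Phi^\varphi$ solve
\[
\partial_p\Phi+\frac1{2b}\big(\Phi_{xx}+\zeta(p)\Phi_x^2\big)=0,\qquad\Phi(y,\cdot)=\varphi.
\]
Explicitly, if $\zeta=a$ on $[p,p')$, then
\begin{equation}\label{CH}
\Phi(p,x)=a^{-1}\ln\E\exp\Big(a\,\Phi\big(p',x+\eta\sqrt{(p'-p)/b}\big)\Big),
\end{equation}
which is read as a plain expectation if $a=0$. The trial pressure is
\begin{equation}\label{func}
\cP(m,y,\zeta)=\Phi^u(0,m)+\alpha S(\zeta)+\frac\alpha2\ln y-\frac\lambda2(bm^2+y)-f_* .
\end{equation}
\end{Definition}

The quadratic part of $u$ can be removed. Substitution shows that
\begin{equation}\label{lens}
\Phi^u(p,x)=\Psi\Big(p,\frac{bx}{\Delta(p)}\Big)-\frac{bx^2}{2\Delta(p)}-\frac12\int_p^y\frac{dp'}{\Delta(p')},
\end{equation}
where $\Psi$ solves the usual Parisi equation, up to a change of time:
\[
\partial_p\Psi+\frac b{2\Delta(p)^2}\big(\Psi_{hh}+\zeta(p)\Psi_h^2\big)=0,\qquad\Psi(y,h)=\ln2\cosh h .
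\]
In particular, $\Psi$ is even in $h$, its $h$-derivatives are bounded, and $0\le\Psi_{hh}\le1-\Psi_h^2$. The last bound follows by induction over the steps of $\zeta$, since each step maps $\Psi_{hh}$ to a tilted mean of $\Psi_{hh}$ plus $a\le1$ times the tilted variance of $\Psi_h$.

We shall use three known results. Below, $d\theta$ is the uniform probability on the unit sphere of $\R^n$, with $n/N\to\alpha$, and the $g_i$ are independent standard Gaussian vectors in $\R^n$.

\medskip\noindent\textbf{(I) Spherical perceptron} \cite[main theorem]{OAIs}. If $\varphi$ is bounded and Lipschitz, $r>0$ and $y=br^2$, then
\[
\lim_{N\to\infty}\frac1N\E\ln\int\exp\Big(\sum_{i=1}^N\varphi(m+rg_i\cdot\theta)\Big)d\theta=\inf_{\zeta\in\cZ_y}\big\{\Phi^\varphi(0,m)+\alpha S(\zeta)\big\}.
\]
The reference normalizes by $n$, rescales $p$ to $[0,1]$, and allows all nondecreasing $\zeta$. Our smaller class gives the same infimum: approximating $\zeta$ from above by step functions lowers $S$, and the first term is Lipschitz in $\zeta$ for the $L^1$ norm.

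\medskip\noindent\textbf{(II) Ghirlanda--Guerra identities} \cite{PanU,Pan}. Add to a random Hamiltonian on the sphere an independent centered Gaussian field with covariance $N^{3/4}\sum_{j\ge1}4^{-j}x_j^2(\theta\cdot\theta')^j$. Suppose that the logarithm of the partition function has mean absolute deviation $O(\sqrt N)$, uniformly in $x\in[0,3]^{\mathbb N}$. Then the error in each Ghirlanda--Guerra identity, averaged over uniform $x\in[1,2]^{\mathbb N}$, tends to zero \cite[Thm.~3.2]{Pan}; the proof needs only a constant self-overlap. A limiting overlap array that satisfies these identities is, off the diagonal, a weak limit of the arrays of finite Ruelle cascades \cite[Sec.~2.4]{Pan}. For the cascade $(\pi_\tau)$ associated with $\zeta$, whose last jump is at $\hat p$,
\begin{equation}\label{RPC}
\Phi^\varphi(0,h)=\E\ln\sum_\tau\pi_\tau\,\E_\eta\exp\varphi\big(h+z_\tau+\eta\sqrt{(y-\hat p)/b}\big),
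\end{equation}
where $z$ is the hierarchical Gaussian field whose covariances are the jump points of $\zeta$ divided by $b$.

\medskip\noindent\textbf{(III) GHS inequality} \cite{EMN}. If $V$ is even and $C^1$, tends to $+\infty$ at infinity, and has a convex derivative on $[0,\infty)$, then $\partial_h^3\ln\int e^{hx-V(x)}dx\le0$ for $h\ge0$.

\subsection{Universality of the slow noise}

Let $\E_k$ denote the average when the first $k$ patterns are Boolean and the others Gaussian. Thus $\E_1$ and $\E_P$ are our two ensembles. For $D\subset\R^P$ put
\[
\ell^\varphi(D)=\ln\int_D\exp\Big(\sum_i\varphi(\xi_i\cdot w)\Big)\gamma(dw),\qquad \cD=\{|w|\le R\}.
\]

We begin with two truncations. Note that $-bx^2/2\le u(x)\le b/2+\ln2$. For large $R$, Jensen's inequality gives $\ell^u(\cD)\ge-\lambda^{-1}\tr C-\ln2$, while $\ell^u(\cD^c)\le N(c-c'R^2)$ with $c,c'>0$ independent of $R$. Since $\tr C$ concentrates at $P$, for every sufficiently large fixed $R$ we have
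\begin{equation}\label{radius}
\E|\ell^u(\R^P)-\ell^u(\cD)|=o(N).
\end{equation}

Next let $v=\ln(e^u+e^{-L})$. This function is even and bounded, with bounded derivatives. If $\nu$ is a probability measure and $X$ is a random field, independent of $\nu$, with fourth moments at most $3R^4$, then
\begin{equation}\label{trunc}
0\le\E\ln\int e^{v(X)}d\nu-\E\ln\int e^{u(X)}d\nu\le\epsilon_L,
\end{equation}
where $\epsilon_L$ depends only on $b,R,L$ and tends to zero as $L\to\infty$. Indeed, by Jensen's inequality the difference is at most $\E\ln(1+e^{\Theta-L})$, where $\Theta=\frac b2\int X^2d\nu$ satisfies $\E\Theta^2\le b^2R^4$.

Applying \eqref{trunc} one row at a time gives $0\le\E[\ell^v(\cD)-\ell^u(\cD)]\le N\epsilon_L$. By \eqref{RPC}, the same estimate bounds $\Phi^v-\Phi^u$ at $p=0$, uniformly in $\zeta$. Moreover, changing one row changes $\ell^v(D)$ by at most $2\|v\|_\infty$. Hence $\ell^v(D)$ has sub-Gaussian fluctuations of order $\sqrt N$, uniformly in $D$.

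\begin{Proposition}\label{pr:univ}
There is a constant $c_L$, independent of $k$, such that for every fixed $k$
\[
\E_1\ell^v(\cD)-o(N)\le\E_P\ell^v(\cD)\le\E_k\ell^v(\cD)+c_LN/\sqrt k+o(N).
\]
\end{Proposition}
\begin{proof}
Let $D_{k,\delta}=\{w\in\cD:|w_\mu|\le\delta\text{ for all }\mu>k\}$. Write $\langle\cdot\rangle_i$ for the Gibbs average on this set with row $i$ removed. The third derivative of $\ell^v(D_{k,\delta})$ in $\xi_i^\mu$ is bounded by a constant times $\langle|w_\mu|^3\rangle_i$. This bound does not depend on row $i$, and $\sum_{\mu>k}|w_\mu|^3\le\delta R^2$. Lindeberg's replacement, performed row by row, therefore yields
\begin{equation}\label{lind}
|\E_P\ell^v(D_{k,\delta})-\E_k\ell^v(D_{k,\delta})|\le c_L'\delta N .
\end{equation}

For the upper bound take $\delta=R/\sqrt k$. The ball $\cD$ is covered by at most $P^k$ copies of $D_{k,\delta}$, obtained by permuting coordinates. Symmetry and concentration give $\E_P\ell^v(\cD)\le\E_P\ell^v(D_{k,\delta})+o(N)$. Now use \eqref{lind} and $D_{k,\delta}\subset\cD$.

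For the lower bound fix $\delta>0$. Under $\E_1$, the averaged Gibbs measure on $\cD$ is invariant under rotations of $(w_2,\dots,w_P)$, so it gives $D_{1,\delta}$ a mass tending to one. Thus $\ell^v(\cD)-\ell^v(D_{1,\delta})\to0$ in probability. By concentration, the two means differ by $o(N)$. Use \eqref{lind} with $k=1$ and let $\delta\to0$.
\end{proof}

\subsection{Condensation on one pattern and the variational formula}

Write $w=(m,r\theta)$, with $m\in\R^k$, $r\ge0$ and $\theta$ a unit vector of $\R^{P-k}$. Define
\[
G_N(m,r)=\frac1N\E\ln\int\exp\Big(\sum_iv(h_i+rg_i\cdot\theta)\Big)d\theta,\qquad h_i=\sum_{\mu\le k}m_\mu\xi_i^\mu .
\]
Before averaging, this quantity is Lipschitz in $(m,r)$, with constant at most $\|v'\|_\infty(\sqrt k+\|g\|_{\rm op}/\sqrt N)$, where $g$ is the matrix with rows $g_i$. The mean of that constant is bounded in $N$. A finite partition of the range of $(m,r)$, concentration and the chi-square large deviation estimate then give
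\begin{equation}\label{laplace}
\frac1N\E_k\ell^v(\cD)=\sup_{|m|^2+r^2\le R^2}\Big\{G_N(m,r)-\frac{b\lambda}2(|m|^2+r^2)+\frac\alpha2\Big(1+\ln\frac{b\lambda r^2}\alpha\Big)\Big\}+o(1).
\end{equation}
We now show that it is optimal to put all the weight of $m$ on one pattern.

\begin{Proposition}\label{pr:conc}
For every $\zeta\in\cZ_y$, the map $x\mapsto\Phi^u(0,\sqrt x)$ is concave on $[0,\infty)$.
\end{Proposition}
\begin{proof}
The function $u$ is even, is bounded above, and has $u'''\le0$ on $[0,\infty)$. We check that each step \eqref{CH} preserves these properties; only the last needs an argument. Let $\varsigma$ be the variance of the step and $\varphi$ its input. If $a>0$, the output equals a quadratic polynomial plus
\[
a^{-1}\ln\int e^{xx'/\varsigma-V(x')}dx',\qquad V(x')=x'^2/(2\varsigma)-a\varphi(x'),
\]
and (III) applies. If $a=0$, we use that Gaussian convolution preserves the class of odd functions that are nonpositive on $[0,\infty)$. Hence $\Phi^u_x(0,\cdot)$ is concave on $[0,\infty)$ and vanishes at zero, so that $\Phi^u_x(0,x)/x$ is nonincreasing.
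\end{proof}

\begin{Proposition}\label{pr:one}
If $|m|^2+r^2\le R^2$ and $r>0$, then $\limsup_N\{G_N(m,r)-G_N(|m|e_1,r)\}\le\epsilon_L$.
\end{Proposition}
\begin{proof}
Since $v$ is even and $g_i$ is symmetric, the second term is unchanged if all its fields $h_i$ are set equal to $|m|$. Add the perturbation of (II), which changes both terms by $O(N^{-1/4})$. Then replace $h_1,\dots,h_N$ by $|m|$, one at a time. The $j$-th replacement lowers the expected logarithm by
\[
\delta_{N,j}(x)=\E\ln\big\langle e^{v(h_j+rg_j\cdot\theta)}\big\rangle_j-\E\ln\big\langle e^{v(|m|+rg_j\cdot\theta)}\big\rangle_j ,
\]
where $\langle\cdot\rangle_j$ is the current Gibbs average without row $j$. It suffices to show that $\limsup_N\max_j\E_x\delta_{N,j}\le\epsilon_L$.

Suppose this fails. The $\delta_{N,j}$ are uniformly bounded. So, along a subsequence, there are indices $j_N$, a number $\epsilon'>0$, and sets of $x$ of probability bounded below on which $\delta_{N,j_N}\ge\epsilon_L+\epsilon'$. The hypothesis of (II) holds by bounded differences in the rows and Gaussian concentration in the perturbation. By Markov's inequality, we can choose $x_N$ in these sets so that all the Ghirlanda--Guerra errors vanish. Pass to a further subsequence along which the overlap array converges in law.

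Approximate the logarithm uniformly by polynomials on $[e^{-\|v\|_\infty},e^{\|v\|_\infty}]$. This shows that $\delta_{N,j}$ is a weakly continuous functional of the law of the off-diagonal overlaps, the diagonal being one. By (II) and \eqref{RPC}, the limit of $\delta_{N,j_N}(x_N)$ is also a limit of quantities $\E\Phi^v(0,h_1)-\Phi^v(0,|m|)$, with $\zeta\in\cZ_{br^2}$. By \eqref{trunc}, each of these is at most
\[
\epsilon_L+\E\Phi^u(0,h_1)-\Phi^u(0,|m|)\le\epsilon_L ,
\]
where we used Proposition~\ref{pr:conc} and $\E h_1^2=|m|^2$. This is a contradiction.
\end{proof}

We can now assemble the pieces. The limit of $G_N(|m|e_1,r)$ is given by (I). Since the $G_N$ are equi-Lipschitz, both this limit and Proposition~\ref{pr:one} hold uniformly in $(m,r)$. Insert them in \eqref{laplace}, put $y=br^2$, and add the determinant term \eqref{MP}. Let $A_R$ be the supremum of $\inf_\zeta\cP$ over $m^2+y/b\le R^2$. Propositions~\ref{pr:rep} and~\ref{pr:univ}, with \eqref{radius} and \eqref{trunc}, give in both ensembles
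\[
A_R-\epsilon_L\le\liminf_N\frac1N\E\ln Z\le\limsup_N\frac1N\E\ln Z\le A_R+2\epsilon_L+\frac{c_L}{\sqrt k}.
\]
Let $k\to\infty$, then $L\to\infty$, then $R\to\infty$. Convergence in $L^1$ follows from the concentration of $\ell^v$ and the $L^1$ bounds on the two truncations. We have proved the following.

\begin{Theorem}\label{th:main}
For all $\alpha,\beta,t\in(0,\infty)$, in both the Boolean and the mixed ensemble, $N^{-1}\ln Z$ converges in $L^1$ to
\[
A(\alpha,\beta,t)=\sup_{m\ge0,\ y>0}\ \inf_{\zeta\in\cZ_y}\cP(m,y,\zeta),
\]
with $\cP$ given by \eqref{func}. The free energy is $-A/\beta$.
\end{Theorem}

\begin{Remark}\label{re:KS}
For $\alpha<1$ the theorem extends to $\lambda=0$, that is, to the Kanter--Sompolinsky model. Keep $b$ fixed and let $\lambda\downarrow0$. The matrix $K$ differs from its limit by at most $\min\{1,\lambda/\lambda_{\min}(C)\}$ in norm, and $\lambda_{\min}(C)\to(1-\sqrt\alpha)^2$ \cite{BS}. On the right-hand side, $f_*$ converges and $\inf_\zeta\cP+f_*$ increases pointwise, so the supremum converges too.
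\end{Remark}

\section{Study of the phase diagram}

\subsection{Replica symmetry in the retrieval region}

Take $\zeta=\mathbf 1_{[p,y]}$, and write $\chi=y-p$, $\Delta=1+\chi$ and $h=(bm+\eta\sqrt{bp})/\Delta$. By \eqref{lens}, the trial pressure becomes
\[
\cP_\RS(m,p,\chi)=\E\ln2\cosh h+\frac{b\chi}{2\Delta}-\frac{bm^2}2\Big(\lambda+\frac1\Delta\Big)+pf'(\chi)+f(\chi)-f_* .
\]
Its stationarity conditions are
\begin{equation}\label{SC}
m=\frac{\E\tanh h}{1+\lambda\Delta},\qquad
\frac\alpha\chi=\lambda+\frac1\Delta-\frac b{\Delta^2}\E\cosh^{-2}h,\qquad
\frac{\alpha p}{\chi^2}=\frac b{\Delta^2}\E\Big(\tanh h-\frac{\Delta h}b\Big)^2 .
\end{equation}

\begin{Remark}
These are the self-consistency equations of \cite[Prop.~2]{AABF}. The order parameters of that paper, marked here by a tilde, are $\tilde\Delta=\Delta$, $\tilde m=(1+\lambda)m$, $\tilde p=bp/(\alpha\beta^2)$, $\tilde q=\alpha p/(b\chi^2)$ and $\tilde W=\tilde q+(\lambda-\alpha/\chi)/b$.
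\end{Remark}

Fix $\alpha<1$. Define $y_0<y_1$ by $y_0/(1+y_0)=\alpha$ and $y_1/(1+y_1)=\alpha^{3/4}$, and let
\[
U=[1/2,3/2]\times[y_0/2,y_1].
\]
In this subsection, positive constants $c,c'$ and the meaning of ``large'' depend only on $\alpha$.

\begin{Proposition}\label{pr:RS}
If $b$ is large and $(m,y)\in U$, then $\inf_\zeta\cP(m,y,\zeta)=\min_{0\le p<y}\cP_\RS(m,p,y-p)$. The minimizing $p$ is unique, and the derivative in $p$ vanishes there.
\end{Proposition}
\begin{proof}
Let $\zeta$ have atoms $p_j$ with weights $\omega_j$, and write $\Phi=\Phi^u$. With $B$ a Brownian motion, let
\[
dX_p=b^{-1}\zeta(p)\Phi_x(p,X_p)\,dp+b^{-1/2}dB_p,\qquad X_0=m.
\]
As for the Parisi functional \cite{AC}, It\^o's formula shows that $\Phi_x(p,X_p)$ is a martingale and that the first variation of $\Phi(0,m)$ is $\frac1{2b}\int\delta\zeta(p)\,\E\Phi_x(p,X_p)^2dp$. Consequently
\[
\frac{\partial\cP}{\partial p_j}=\frac{\omega_j}2\Gamma(p_j),\qquad\Gamma(p)=\alpha\int_0^p\frac{dp'}{\chi(p')^2}-\frac1b\E\Phi_x(p,X_p)^2,\qquad\Gamma'=\frac\alpha{\chi^2}-\frac1{b^2}\E\Phi_{xx}^2 .
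\]
We claim that $\Gamma$ is increasing, whatever $\zeta$ is. By \eqref{lens}, $\Phi_{xx}/b=-1/\Delta+b\Psi_{hh}/\Delta^2$, with $\Psi_{hh}\ge0$ evaluated at $Y_p=bX_p/\Delta(p)$. Since $\chi\le y_1$,
\begin{equation}\label{AT}
\chi^2\Gamma'\ge\alpha-\alpha^{3/2}-y_1^2b^2\,\E\Psi_{hh}(p,Y_p)^2 .
\end{equation}
The process $Y$ solves $dY=b\zeta\Delta^{-2}\Psi_h\,dp+\sqrt b\,\Delta^{-1}dB$, with $Y_0\ge b/(2+2y_1)$. Its drift is nonnegative while $Y\ge0$, and its quadratic variation is at most $by_1$. It therefore reaches $Y_0/2$ with probability at most $\exp(-Y_0^2/(8by_1))\le e^{-cb}$. Since $\Psi_h(p,Y_p)$ is a martingale with terminal value $\tanh Y_y$,
\[
\E\Psi_{hh}^2\le1-\E\Psi_h^2\le1-(\E\tanh Y_y)^2\le c'e^{-cb}.
\]
So \eqref{AT} is positive for large $b$, which proves the claim.

Let $\bar p=\sum_j\omega_jp_j$, and move the atoms along $p_j(\tau)=\bar p+\tau(p_j-\bar p)$ for $\tau\in[0,1]$. With $\Gamma_\tau$ the corresponding function,
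\[
\frac{d\cP}{d\tau}=\frac12\sum_j\omega_j(p_j-\bar p)\big[\Gamma_\tau(p_j(\tau))-\Gamma_\tau(\bar p)\big]\ge0 .
\]
Thus a single atom at $\bar p$ does at least as well as $\zeta$.

For a single atom, put $X=m+\eta\sqrt{p/b}$. The derivative of $\cP_\RS(m,p,y-p)$ in $p$, multiplied by $2\Delta^2$, equals
\[
\frac{\alpha p\Delta^2}{\chi^2}-b\E(\tanh h-X)^2=p\Big(\frac{\alpha\Delta^2}{\chi^2}-1\Big)-b(1-m)^2-b\E\big[(\tanh h-1)(\tanh h+1-2X)\big].
\]
The first term on the right has $p$-derivative at least $\alpha^{-1/2}-1$. In the last term, Gaussian integration by parts expresses the $p$-derivative through derivatives of the bracket in $X$ and $\Delta$. These are exponentially small in $b$ on $\{X\ge1/4\}$ and polynomially bounded elsewhere, and $\mathbb P(X<1/4)\le e^{-cb}$. So the whole expression is strictly increasing for large $b$. It is nonpositive at $p=0$ and tends to $+\infty$ as $p\uparrow y$. Its unique zero is the minimizer.
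\end{proof}

It remains to locate the supremum over $(m,y)$. Assume $1\le\beta\le t$, so that $b\lambda\le2$. Taking $w=e_1$ in \eqref{ridge} and keeping only $\sigma=\xi^1$ in $Z$ gives $A\ge b(1-\lambda)/2$. Consider any $(m,y)$ with $m\ge0$ and $\inf_\zeta\cP\ge A-1/b$. Bound the infimum by $\cP_\RS(m,0,y)$ and complete the square in $m$. With $\Delta=1+y$, this gives
\begin{equation}\label{loc}
-\frac1b\le\frac{b\lambda^2\Delta}{2(1+\lambda\Delta)}-\frac b{2\Delta}\Big(m-\frac1{1+\lambda\Delta}\Big)^2+\ln\big(1+e^{-2bm/\Delta}\big)+f(y)-f_* .
\end{equation}
Let $f_0$ be $f$ at $\lambda=0$. It has its unique maximum at $y_0$ and tends to $-\infty$ at $0$ and at $\infty$. Moreover $f(y)-f_*\le f_0(y)-f_0(y_0)+\lambda y_0/2$.

The first term on the right of \eqref{loc} is at most $\min\{1,\lambda\Delta\}$, and the third is at most $\ln2$. Hence $y$ lies in a compact subset of $(0,\infty)$ that depends only on $\alpha$. The second term then forces $m=1+O(b^{-1/2})$. The first and third terms therefore vanish as $b\to\infty$, which forces $y\to y_0$.

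For large $b$, all such $(m,y)$ thus lie in the interior of $U$, where Proposition~\ref{pr:RS} applies. Since the inner minimizer is unique, the envelope theorem gives stationarity in $m$ and $y$ at any maximizer. We obtain the next statement.

\begin{Theorem}\label{th:RS}
For every $\alpha\in(0,1)$ there is $\beta_0(\alpha)$ such that, whenever $\beta_0(\alpha)\le\beta\le t$,
\[
A(\alpha,\beta,t)=\max_{(m,y)\in U}\ \min_{0\le p<y}\cP_\RS(m,p,y-p)
\]
in both ensembles. The optimizers solve \eqref{SC}. As $\beta\to\infty$ they satisfy $m\to1$ and $y\to\alpha/(1-\alpha)$, uniformly in $t\ge\beta$.
\end{Theorem}

\begin{Remark}
By Remark~\ref{re:KS}, the proof also covers $t=\infty$. The retrieval solution is thus globally stable, for suitable $\beta$ and $t$, at every load below one. It does not stop at the value $\alpha\approx0.85$ reported in \cite{AABF}.
\end{Remark}

\subsection{Energy barriers beyond unit load}

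We now work in the Boolean ensemble, at any load. We use the Hanson--Wright inequality and Talagrand's concentration inequality for convex Lipschitz functions of independent signs \cite{Ver}. Here $c,c'$ are positive absolute constants, and all estimates hold with probability tending to one at fixed $(\alpha,t)$.

\begin{Definition}
Set $\kappa=1/(1+y_*)$ and $s=\lambda/\kappa$.
\end{Definition}

The equation for $y_*$ reads $s=\alpha-1+\lambda+\lambda/s$. Consequently
\begin{equation}\label{s}
s\le(\alpha-1)_++\lambda+\sqrt\lambda,\qquad 0<\partial_\lambda s\le1+1/s .
\end{equation}
So $s$ is small after a long sleep, even for $\alpha$ slightly above one.

If $\sigma$ is obtained from $\xi^\mu$ by flipping the neurons in a set $T$, then \eqref{ridge} gives
\begin{equation}\label{flip}
H(\sigma)-H(\xi^\mu)=2(1+\lambda)\big(x^\top Kx-x^\top K\xi^\mu\big),\qquad x_i=\xi_i^\mu\mathbf 1_{i\in T}.
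\end{equation}
We bound the two terms separately. Both bounds use the Schur complement identity
\begin{equation}\label{schur}
K_{TT}=\big(I+\Xi_TM_T\Xi_T^\top/N\big)^{-1},\qquad M_T=\big(\lambda+\Xi_{T^c}^\top\Xi_{T^c}/N\big)^{-1},
\end{equation}
where $\Xi_T$ consists of the rows in $T$. The matrix $M_T$ is independent of $\Xi_T$ and has norm at most $1/\lambda$. Its trace exceeds $\tr(\lambda+C)^{-1}$ by an amount in $[0,|T|/\lambda]$.

\begin{Proposition}\label{pr:rip}
If $s$ is below an absolute constant, then $K_{TT}\succeq c\kappa I$ simultaneously for all $|T|\le s^{3/2}N$.
\end{Proposition}
\begin{proof}
It suffices to take $|T|=n=\lfloor s^{3/2}N\rfloor$. For a unit vector $a\in\R^T$, the vector $\Xi_T^\top a$ has independent sub-Gaussian coordinates of unit variance. By Hanson--Wright,
\[
a^\top\Xi_TM_T\Xi_T^\top a\le c'(\tr M_T+\tau/\lambda)
\]
except with probability $2e^{-\tau}$. Take $\tau=5n\ln(eN/n)$. A union bound over $T$ and over a $1/4$-net of $9^n$ vectors $a$ gives
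\[
\max_T\|\Xi_TM_T\Xi_T^\top/N\|\le c'\Big(y_*+\frac{n\ln(eN/n)}{\lambda N}\Big)\le\frac{2c'}\kappa ,
\]
after enlarging $c'$. The last step uses $n\ln(eN/n)\le sN$, which holds for small $s$. Since $\kappa\le1$, the claim follows from \eqref{schur}.
\end{proof}

\begin{Proposition}\label{pr:l4}
If $s\le1$, then $\max_\mu\|K\xi^\mu\|_4\le c'\kappa\sqrt s\,N^{1/4}$.
\end{Proposition}
\begin{proof}
Identity \eqref{schur} with $T=\{i\}$, Hanson--Wright and \eqref{MP} give $\max_i|K_{ii}-\kappa|\to0$ for each $\lambda>0$. Each $K_{ii}$ is concave in $\lambda$, so the derivatives converge as well, uniformly in $i$. Since $K^2=K-\lambda\partial_\lambda K$, we find by \eqref{s} that
\[
\max_i(K^2)_{ii}=\kappa^2\partial_\lambda s+o(1)\le3\kappa^2/s .
\]

Fix $\mu$, write $\xi=\xi^\mu$, and let $K'$ be the matrix $K$ built without this pattern. Then $K'$ is independent of $\xi$, and the Sherman--Morrison formula gives
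\[
K\xi=\frac{K'\xi}{1+\xi^\top K'\xi/(\lambda N)} .
\]
The matrices $K'-K$ and $K'^2-K^2$ have rank at most two and norm at most one. By Hanson--Wright, $\xi^\top K'\xi/N\to\kappa$ uniformly in $\mu$. The denominator therefore tends to $1+1/s$, and so exceeds $1/s$.

Averaging over $\xi$ alone,
\[
\E_\xi\|K'\xi\|_4^4\le3\sum_i\big((K'^2)_{ii}\big)^2\le6\sum_i\big((K^2)_{ii}\big)^2+12\le c'N\kappa^4/s^2 .
\]
The map $\xi\mapsto\|K'\xi\|_4$ is convex and $1$-Lipschitz. It exceeds its conditional mean by $N^{1/8}$ with probability at most $2\exp(-cN^{1/4})$, which allows a union bound over $\mu$. Thus $\|K'\xi\|_4\le c'N^{1/4}\kappa/\sqrt s$ for all $\mu$, and the claim follows.
\end{proof}

Let $d=|T|\le s^{3/2}N$. Proposition~\ref{pr:rip} gives $x^\top Kx\ge c\kappa d$. H\"older's inequality and Proposition~\ref{pr:l4} give
\[
|x^\top K\xi^\mu|\le d^{3/4}\|K\xi^\mu\|_4\le c'\kappa d\,(s^2N/d)^{1/4}.
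\]
The first term in \eqref{flip} is therefore at least twice the second once $d\ge(2c'/c)^4s^2N$. This proves the following.

\begin{Theorem}\label{th:cap}
There are absolute constants $s_0,c_0,c_1>0$, with $s_0<1$ and $c_1\sqrt{s_0}<1/2$, such that the following holds when $s\le s_0$. With probability tending to one, for every pattern $\mu$ and every $\sigma$ whose Hamming distance $d$ from $\xi^\mu$ lies in $[c_1s^2N,\,s^{3/2}N]$,
\[
H(\sigma)\ge H(\xi^\mu)+c_0\kappa d .
\]
By \eqref{s}, this applies to all $\alpha\le1+s_0/2$ and all finite $t\ge16/s_0^2$.
\end{Theorem}

\begin{Remark}
Any single-flip dynamics that does not increase $H$, started at a pattern, keeps a fraction of errors below $c_1s^2$. For $\alpha>1$, this bound tends to $c_1(\alpha-1)^2$ as $t\to\infty$. By \eqref{flip}, a starting point within distance $\delta N$ has excess energy at most $2(1+\lambda)(\delta+\sqrt\delta)N$. So for some $\delta(\alpha,t)>0$ all such starting points stay within distance $s^{3/2}N$. In the sense of Newman \cite{New}, who allows a small fraction of errors, the capacity is strictly larger than one. This answers the question left open in \cite{Sto}.
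\end{Remark}

\subsection{Limits of the ergodic solution}

The ergodic solution has $m=p=0$. Its pressure is $A_0(\beta)=\cP_\RS(0,0,\chi)$, where $\chi$ solves
\[
b=\mathfrak b(\chi):=-2\Delta^2f'(\chi)=\Delta+\Delta^2(\lambda-\alpha/\chi).
\]
We have $\mathfrak b\le0$ on $(0,y_*]$. For $\chi\ge y_*$ we have $\mathfrak b'=1-\alpha+2\lambda\Delta+\alpha/\chi^2>0$, because $\lambda\Delta\ge s>\alpha-1$. The solution is therefore unique, and it increases with $\beta$. The critical line of \cite[Thm.~2]{AABF} is
\[
\beta_c=\mathfrak b(\chi_c)/(1+\lambda),\qquad\chi_c=\sqrt\alpha(1+\sqrt\alpha)\,t .
\]

We test this line against the positivity of the entropy, a criterion familiar from the random orthogonal model \cite{MPR}. By stationarity in $\chi$,
\[
A_0-\beta\,\partial_\beta A_0=\ln2+f(\chi)-f_* .
\]
Let $\chi_s>y_*$ solve $f(\chi_s)=f_*-\ln2$, and let $\beta_s=\mathfrak b(\chi_s)/(1+\lambda)$. For $\beta>\beta_s$ the entropy above is negative, so $A_0/\beta$ is strictly increasing. On the other hand, $\beta^{-1}\ln Z$ is nonincreasing in $\beta$ for every system of Ising spins.

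If $\alpha<1$, then $f_0(\chi_s)\ge f_0(y_0)-\lambda y_0/2-\ln2$. So $\chi_s$ and $\beta_s$ stay bounded as $t\to\infty$, whereas $\beta_c\to\infty$. If $\alpha=1$, then $f_*\to0$ and $f(\chi_c)\to-1$. The entropy at $\beta_c$ thus tends to $\ln2-1<0$. We conclude as follows.

\begin{Theorem}\label{th:erg}
The equality $A=A_0$ holds for at most one $\beta\ge\beta_s(\alpha,t)$. For $\alpha\le1$ and all sufficiently large $t$, we have $\beta_s<\beta_c$. For $\alpha<1$, $\beta_s$ remains bounded as $t\to\infty$.
\end{Theorem}

\begin{Remark}
The same argument applies if all patterns are Gaussian, or if the sum defining $Z$ is restricted to configurations with small overlap with every pattern. The failure of the ergodic solution is therefore not caused by the retrieval states alone. The line $\beta_c$ was derived as a local instability, and at large $t$ the ergodic solution has ceased to be valid before that instability occurs.
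\end{Remark}

\section{Conclusions and outlooks}

We have computed the free energy of the dreaming network with Boolean patterns over its whole parameter space. The Gaussian slow noise used in \cite{AABF} gives the correct equilibrium pressure, and the replica symmetric equations of that paper are exact in a retrieval region that reaches every $\alpha<1$. Two of its conclusions need revision. Retrieval with a small fraction of errors continues beyond $\alpha=1$, and for $\alpha<1$ the ergodic solution cannot be continued to zero temperature, however long the network sleeps.

Several questions remain. We have not optimized the constants in Theorem~\ref{th:cap}, and we do not prove the value $\alpha_c\approx1.07$. The condition $\beta\le t$ in Theorem~\ref{th:RS} is sufficient, and we do not claim it is sharp. Theorem~\ref{th:erg} bounds the ergodic region without locating its boundary. Theorem~\ref{th:main} reduces that last question, at equilibrium, to the study of the functional \eqref{func}.

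\end{document}
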